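\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\ii}{{\rm i}}
\newcommand{\cd}{\stackrel{\rm d}{\rightarrow}}
\newcommand{\bF}{\bar F}
\newcommand{\cN}{{\cal N}}

\title{Sums of extreme values of subordinated long-range dependent moving averages: the critical number of extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sum of the $k_n=n^{\xi+o(1)}$ largest values of a subordinated long-range dependent linear process with finite variance. Kulik proved a central limit theorem for this sum when $\xi$ is close enough to $1$. We find the exact critical exponent $\xi^*$: his conclusion holds for $\xi>\xi^*$, under weaker hypotheses, and fails for $\xi<\xi^*$. For every model covered by his theorem the sum is still asymptotically normal for $\xi\le\xi^*$, with a different scaling. For heavier tails we obtain stable limits, whose index may depend on the memory parameter. At $\xi^*$ the limit is a sum of two independent components.
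\end{abstract}

\noindent{\bf Running title:} The critical number of extremes under LRD

\section{Introduction}
Let $\epsilon$ and $\epsilon_t$, $t\in\mathbb Z$, be i.i.d. with $\E\epsilon=0$ and $0<\E\epsilon^2<\infty$. We work with the long-range dependent (LRD) moving average
\[
X_t=\sum_{i=0}^\infty c_i\epsilon_{t-i},\qquad c_i\sim i^{-\beta}L_0(i),\quad \beta\in(1/2,1),
\]
where $L_0>0$ is slowly varying. Its partial sums have variance $\sigma_n^2=n^{3-2\beta+o(1)}$, and by \cite[Theorem 18.6.5]{IL}
\begin{equation}\label{clt}
Z_n:=\sigma_n^{-1}\sum_{t=1}^nX_t\cd Z,
\end{equation}
with $Z$ standard normal. Write $F$, $f$ and $Q$ for the distribution function, density and quantile function of $X=X_0$, and $\bF=1-F$. Given a second law with corresponding functions $F_Y$, $f_Y$, $Q_Y$, put $G=Q_Y\circ F$ and $Y_t=G(X_t)$. Let $Y_{1:n}\le\dots\le Y_{n:n}$ be the order statistics of $Y_1,\dots,Y_n$. Our subject is the centered extreme sum
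\[
S_n=\sum_{j=n-k_n+1}^nY_{j:n}-n\int_{1-k_n/n}^1Q_Y(y)\,dy,\qquad k_n=n^{\xi+o(1)},\quad 0<\xi<1 .
\]

For independent observations such sums have normal or stable limits, according to the tail of $F_Y$; see \cite{CM,CHM}. The LRD problem was taken up by Kulik \cite{K}. Let $\alpha$ and $\alpha_0$ be the tail indices of $F$ and $F_Y$, with the value $\infty$ in the Gumbel case. Assuming $\E\epsilon^4<\infty$ and further regularity, he showed that $S_n$ is asymptotically normal, at a scale determined by (\ref{clt}), if
\begin{equation}\label{kulik}
\xi>\frac{\beta+1/\alpha}{1+1/\alpha-1/\alpha_0}.
\end{equation}
He attributed this restriction to the error term in the uniform reduction principle of Ho and Hsing \cite{HH} and Wu \cite{Wu}. More recently, Scheffel, Oesting and Stupfler \cite{SOS1,SOS2} proved reduction principles for sums over a growing threshold, allowing infinite variance and multivariate functionals. They too give sufficient conditions under which the linear term dominates; see Remark \ref{r-sos}.

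We determine where that regime ends and what replaces it. Put
\begin{equation}\label{crit}
\nu=\min(\alpha_0,\alpha\beta),\qquad \kappa=\min(2,\nu),\qquad
\xi^*=\frac{\beta-1/2+1/\alpha}{1+1/\alpha-1/\kappa}.
\end{equation}
Under the conditions of Section \ref{s-res} the picture is as follows.
\begin{itemize}
\item Kulik's limit theorem holds for $\xi>\xi^*$ and fails for $\xi<\xi^*$.
\item For $\xi<\xi^*$ the sum behaves like a sum of independent clusters of extremes. Its limit is normal if $\kappa=2$ and $\kappa$-stable otherwise.
\item For $\xi=\xi^*$ both mechanisms can contribute, and they are asymptotically independent.
\end{itemize}
The index $\alpha\beta$ appears because an innovation $x$ times larger than the threshold causes about $x^{1/\beta}$ exceedances. Thus the limit can have infinite variance even when $Y_t$ has all moments.

Related transitions are known in other settings. Surgailis \cite{Su} found $\alpha\beta$-stable limits for a fixed bounded function of $X_t$, and the idea of approximating by functions of single innovations comes from his work. Sly and Heyde \cite{SH} obtained Hermite, stable and mixed limits for full sums of heavy-tailed functions of a Gaussian sequence. Kulik and Soulier \cite{KS} found a dichotomy in $k_n$ for tail empirical processes of stochastic volatility models. Our main tools are a reduction principle whose error decreases with the level (Proposition \ref{p-red}) and an approximation of that error by an i.i.d. sum (Proposition \ref{p-iid}).

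Throughout, $n$ is large and $C$ is a constant that may change from line to line. We write $x_n\preceq y_n$ if $x_n=O(n^\delta y_n)$ for every $\delta>0$. Such bounds are uniform in the levels, lags and real arguments involved, but not in fixed exponents. Karamata's theorem, Potter's bounds and the uniform convergence theorem for regularly varying functions are used as in \cite[Section 1.5]{BGT}.

\section{Statement of results}\label{s-res}
The following two conditions are always in force.
\begin{itemize}
\item[(A1)] $|\E e^{\ii z\epsilon}|\le C(1+|z|)^{-\delta_0}$ for some $\delta_0>0$.
\item[(A2)] The densities $f$ and $f_Y$ are positive near the right endpoints of their laws. As $y\downarrow0$, the functions $fQ(1-y):=f(Q(1-y))$ and $f_YQ_Y(1-y)$ are regularly varying with indices $1+1/\alpha$ and $1+1/\alpha_0$, where $0<\alpha\le\infty$ and $1<\alpha_0\le\infty$.
\end{itemize}
Condition (A1) follows from the smoothness assumed in \cite{K}, and (A2) comprises the four Fr\'echet/Gumbel cases considered there. Finite variance forces $\alpha\ge2$, so $1<\kappa\le2$. Write
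\[
k=k_n,\quad p=\frac kn,\quad u=Q(1-p),\quad a_n=\frac{p}{f_YQ_Y(1-p)},\quad
\lambda_n=\frac{\sigma_n\,fQ(1-p)}{1+1/\alpha-1/\alpha_0}.
\]
Then $1/(a_n\lambda_n)$ is the factor $A_n\sigma_{n,1}^{-1}$ of \cite[Theorem 1]{K}, and
\begin{equation}\label{ratio}
\lambda_n/k^{1/\kappa}=n^{(1+1/\alpha-1/\kappa)(\xi-\xi^*)+o(1)}.
\end{equation}

\begin{thm}\label{t1}
{\rm(i)} If $\xi>\xi^*$, then $S_n/(a_n\lambda_n)\cd Z$.

{\rm(ii)} Let $\xi<\xi^*$. In the case $\alpha\beta<\min(2,\alpha_0)$ assume also that
\begin{equation}\label{right}
\liminf_{x\to\infty}P(\epsilon>x)/\bF(x)>0.
\end{equation}
Then $|S_n/(a_n\lambda_n)-x_n|\to\infty$ in probability for every real sequence $x_n$.
\end{thm}

If $\E\epsilon^4<\infty$, then $\alpha\beta>2$ and (\ref{right}) is not needed. If all $c_i\ge0$, it holds automatically by Lemma \ref{l-tail}.

To identify the limit when $\nu\le2$ we use either tail balance or asymptotic independence:
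\begin{itemize}
\item[(B)] $\alpha<\infty$, $P(\epsilon>x)/\bF(x)\to w_+\in(0,\infty)$ and, if some $c_i<0$, $P(\epsilon<-x)/\bF(x)\to w_-\in[0,\infty)$.
\item[(I)] $\alpha=\infty$ and $\sup_{t\ge1}P(X_0>x,X_t>x)\le C\bF(x)^{1+\delta_1}$ for some $\delta_1>0$.
\end{itemize}
Let $g(x)=(G(x)-G(u))^+/a_n$. Put $\zeta^\circ=\sum_{i\ge0}g(c_i\epsilon)$ if $\alpha<\infty$, and $\zeta^\circ=g(X)$ if $\alpha=\infty$. Define $b_n>0$ by
\[
\begin{array}{ll}
b_n=\inf\{y:nP(\zeta^\circ>y)\le1\}&\mbox{if }\nu<2,\\[2pt]
n\E\min\{1,(\zeta^\circ/b_n)^2\}=1&\mbox{if }\nu=2,\\[2pt]
b_n^2=n\E(\zeta^\circ)^2&\mbox{if }\nu>2,\ \alpha<\infty,\\[2pt]
b_n^2=[n/\ell]\,\E\big(\sum_{t=1}^\ell g(X_t)\big)^2&\mbox{if }\nu>2,\ \alpha=\infty,
\end{array}
\]
where $\ell=[n^{\eta_0}]$ and $\eta_0>0$ is any sufficiently small constant. Let $\Psi(x)=e^{\ii x}-1-\ii x$. Let $W_2$ be standard normal, and for $\kappa<2$ let $W_\kappa$ be the stable variable with
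\[
\log\E e^{\ii zW_\kappa}=\int_0^\infty\Psi(zy)\,\kappa y^{-\kappa-1}dy .
\]

\begin{thm}\label{t2}
Let $\xi\le\xi^*$. If $\nu\le2$, assume {\rm(B)} or {\rm(I)}. Then $b_n=k^{1/\kappa}n^{o(1)}$, and along any subsequence on which $\lambda_n/(\lambda_n+b_n)\to w$,
\[
\frac{S_n}{a_n(\lambda_n+b_n)}\cd wZ+(1-w)W_\kappa,
\]
with $Z$ and $W_\kappa$ independent. In particular, $S_n/(a_nb_n)\cd W_\kappa$ if $\xi<\xi^*$. If $\kappa=2$, then $S_n/(a_n\sqrt{\lambda_n^2+b_n^2})\cd Z$.
\end{thm}

\begin{cor}\label{c1}
Let $\xi<\xi^*$.

{\rm(i)} Under {\rm(I)}, if $\alpha_0>2$, then $S_n/(a_n\sqrt k)$ is asymptotically centered normal with variance $2/\{(1-1/\alpha_0)(1-2/\alpha_0)\}$. If $\alpha_0<2$, then $S_n/Q_Y(1-1/n)\cd W_{\alpha_0}$.

{\rm(ii)} Under {\rm(B)}, if $\alpha\beta<\min(2,\alpha_0)$, then
\[
\frac{S_n}{a_n\,\#\{i:c_iQ(1-1/n)>u\}}\cd\frac{w_+^{1/(\alpha\beta)}}{1/(\alpha\beta)-1/\alpha_0}\,W_{\alpha\beta}.
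\]
\end{cor}

\subsection{Remarks}
\begin{remark}
The theorem in \cite{K} applies only if $\alpha\ge4$ and $\alpha_0>1/(1-\beta)$. Then $\nu>2$, so Theorems \ref{t1} and \ref{t2} give asymptotic normality for every $\xi\in(0,1)$ with no further assumption. For $\alpha=\alpha_0=\infty$, condition (\ref{kulik}) reads $\xi>\beta$, while $\xi^*=2\beta-1$. In general $\xi^*<1$ exactly when $\alpha_0>2/(3-2\beta)$, which allows $Y_t$ to have infinite variance. We use neither the fourth moment nor the integrability conditions on the derivatives of $F$ imposed in \cite{K}.
\end{remark}

\begin{remark}\label{r-sos}
For finite variance and $\alpha<\infty$, the limit theorems in \cite{SOS1} for exceedance counts and sums of log-excesses over $u$ require
$u=o(n^{(3/2-\beta-\kappa_0-\delta)/(\alpha+1)})$, with an explicit $\kappa_0\ge1/(2\beta)$. The same growth condition is used in \cite{SOS2}. Proposition \ref{p-red} and (\ref{I2}) below, with $\alpha_0=\infty$, give these two limits for $u=n^{\gamma+o(1)}$ whenever
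\[
0<\gamma<\frac{3/2-\beta-1/\kappa}{\alpha+1-\alpha/\kappa}.
\]
This range is strictly larger, since $1/\kappa\le1/(2\beta)$. For example, take $\beta=3/4$, $\alpha=4$ and $G(x)=\log x$ for large $x$. The condition of \cite{SOS1} is $\xi>24/25$, that of \cite{K} is $\xi>4/5$, and $\xi^*=2/3$.
\end{remark}

\begin{remark}
Gaussian innovations satisfy (A1), the condition on $f$ in (A2), and (I). For (I), bound the probability by $P(X_0+X_t>2x)$ and note that the correlations stay below a constant less than $1$. Student innovations with $\alpha>2$ degrees of freedom satisfy (A1), and also (B) by \cite[Lemma A.3]{MS}. Here $X$ is symmetric and unimodal, so the condition on $f$ follows from the monotone density theorem, as observed in \cite{SOS2}.
\end{remark}

\begin{remark}
We do not treat $\xi\in\{0,1\}$ or innovations with infinite variance.
\end{remark}

\section{Proofs}
\subsection{A reduction principle in the tail}
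Put $\chi_i=c_i\epsilon_{-i}$ and
\[
R_j=\sum_{i\ge j}\chi_i,\qquad M_j=\sup_{i\ge j}\chi_i,\qquad B_j=\E R_j^2=j^{1-2\beta+o(1)}.
\]
Let $F_j$ be the distribution function of $X_0-R_j$ and, for large $j$, let $f_j$ be its density. The Fuk--Nagaev inequality \cite{FN} states that
\begin{equation}\label{FN}
P(R_j>x,\ M_j\le y)\le\big(eB_j/(xy)\big)^{x/y},\qquad x,y>0 .
\end{equation}
Any subseries $X'$ of $\sum\chi_i$ is a conditional expectation of $X$. By Jensen's inequality and (A2),
\begin{equation}\label{mom}
\E(X'^+)^s\le\E(X^+)^s<\infty,\qquad 1\le s<\alpha .
\end{equation}
In particular $\E(\epsilon^+)^s<\infty$ for these $s$.

\begin{lem}\label{l-tail}
Let $0<s<\alpha<\infty$. For all $i$ and all large $x$,
\[
P(c_i\epsilon>x)\le C|c_i|^s\bF(x),\qquad P(\sup\nolimits_ic_i\epsilon>x)\ge\bF(x)/C .
\]
\end{lem}
\begin{proof}
Independence and Chebyshev's inequality for $X-\chi_i$ give $P(\chi_i>x)\le2\bF(x-C)$. Apply this to the largest coefficient and, if there is one, to the most negative coefficient. Rescaling and Potter's bound give the first claim. By (\ref{FN}), $\bF(\alpha x)\le\sum_iP(c_i\epsilon>x)+Cx^{-2\alpha}$, so the series is at least $\bF(x)/C$. By the first claim with $s>1/\beta$, a fixed finite number of its terms carries half of this lower bound. The second claim follows.
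\end{proof}

Let $u'=Q(1-n^{-2/(1-1/\alpha_0)})$ and ${\cal V}_n=[Q(1-2p),u']$. Uniformly in $v\in{\cal V}_n$ we have $\bF(v)\ge n^{-C}$ and $f(v)=\bF(v)^{1+1/\alpha}n^{o(1)}$. Let $\psi(x)=\min(|x|,x^2)$.

\begin{lem}\label{l-past}
Fix $\eta\in(0,1)$ and $q\in(1,2)$, and put $m=n^\eta$. Let $\Delta=v/2$ if $\alpha<\infty$, and $\Delta=m^{-(2\beta-1)/4}$ if $\alpha=\infty$. Write $P_j(v)=P(R_j>\Delta)$. Uniformly in $v\in{\cal V}_n$, $m\le j\le2n$ and $x\in\mathbb R$,
\begin{gather}
P_j(v)\preceq\bF(v)j^{1-\alpha\beta}\quad\mbox{if }\alpha<\infty,\label{badF}\\
P_j(v)=O(n^{-A})\mbox{ for every }A\quad\mbox{and}\quad\bF_j(v-\Delta)\le4\bF(v)\quad\mbox{if }\alpha=\infty,\label{badG}\\
\sup_{y\ge v-\Delta}\big(f_j(y)+|f_j'(y)|\big)\preceq f(v),\label{dens}\\
|\bF_j(v-x)-\bF_j(v)-f_j(v)x|\preceq f(v)\psi(x)+1_{\{x>\Delta\}},\label{taylor}\\
|f_j(v)-f(v)|\preceq f(v)B_j^{1/2}+P_j(v),\label{slope}\\
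\|\bF_j(v-R_j)-\bF(v)-f(v)R_j\|_q\preceq f(v)j^{-(2\beta-1)/q}+P_j(v)^{1/q}.\label{cond}
\end{gather}
\end{lem}
\begin{proof}
For an integer $A\ge3$, (\ref{FN}) gives
\[
P_j(v)\le\sum_{i\ge j}P(\chi_i>\Delta/A)+C(B_j/\Delta^2)^A .
\]
If $\alpha<\infty$, then $\Delta$ exceeds a positive power of $n$. Taking $A$ large and $s$ close to $\alpha$ in Lemma \ref{l-tail} proves (\ref{badF}).

Let $\alpha=\infty$. Since $c_i>0$ for $i\ge m$ and $\E(\epsilon^+)^{2A}<\infty$, the series is also at most $C(B_j/\Delta^2)^A$. As $B_j/\Delta^2\preceq\Delta^2$, the first part of (\ref{badG}) follows. For $y=\bF(v)$, (A2) gives $Q(1-y)-Q(1-2y)=n^{o(1)}>2\Delta$. Since $P(|R_j|\le\Delta)\ge1/2$, we get $\bF_j(v-\Delta)\le2\bF(v-2\Delta)\le4\bF(v)$.

Next, $F_j(y+1)-F_j(y)\preceq f(v)$ for $y\ge v-\Delta$. For $\alpha=\infty$ this follows from (\ref{badG}). For $\alpha<\infty$ the left side is at most $2P(y-1<X\le y+2)\le Cf(v)$, because $P(|R_j|\le1)\ge1/2$ and $f$ is regularly varying with index $-1-\alpha$.

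We pass to derivatives by a Landau--Kolmogorov interpolation. By (A1) and Fourier inversion, each derivative $F_j^{(A)}$, $A\ge1$, is bounded uniformly in large $j$. Let $A\ge3$ and $0<d\le1$. The Taylor polynomial of degree $A-1$ of $x\mapsto F_j(y+dx)-F_j(y)$ is bounded on $[0,1]$ by $F_j(y+1)-F_j(y)+Cd^A$. Its coefficients obey the same bound up to a constant, so
\[
f_j(y)+|f_j'(y)|\preceq d^{-2}(f(v)+d^A).
\]
Take $d=f(v)^{1/A}$. Since $f(v)\ge n^{-C}$ and $A$ is arbitrary, (\ref{dens}) follows.

For $x\le\Delta$, (\ref{taylor}) follows from (\ref{dens}) and Taylor's formula. For $x>\Delta$ use $x\le1+\psi(x)$. The identity $f(v)=\E f_j(v-R_j)$, (\ref{dens}) and the boundedness of $f_j$ give (\ref{slope}). Finally $\psi(x)^q\le x^2$, so $\|\psi(R_j)\|_q\le B_j^{1/q}$. Thus (\ref{taylor}) and (\ref{slope}) prove (\ref{cond}) with $\bF_j(v)$ in place of $\bF(v)$. Centering costs at most a factor $2$.
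\end{proof}

The next lemma is a mixingale inequality of a familiar type; compare \cite{McL,PUW}.

\begin{lem}\label{l-mix}
Let $V_1,\dots,V_n$ be adapted to a filtration $({\cal G}_t)_{t\in\mathbb Z}$, let $1<q\le2$, and put $\omega_j^q=n^{-1}\sum_{t}\|\E(V_t|{\cal G}_{t-j})\|_q^q$. For $1\le m\le n$,
\[
\Big\|\sum_{t=1}^nV_t\Big\|_q\le Cn^{1/q}\Big(m\omega_0+\log n\max_{m\le j\le2n}j^{1-1/q}\omega_j\Big).
\]
\end{lem}
\begin{proof}
Martingale differences satisfy $\E|\sum D_t|^q\le2\sum\E|D_t|^q$ by \cite{BE}. Write $\E_t=\E(\cdot|{\cal G}_t)$, let $J\in[n,2n)$ be a power of $2$, and decompose
\[
V_t=(V_t-\E_{t-1}V_t)+\sum_{j=1,2,4,\dots,J/2}(\E_{t-j}V_t-\E_{t-2j}V_t)+\E_{t-J}V_t .
\]
After summation over $t$, the first term has norm at most $Cn^{1/q}\omega_0$. The term with index $j$ is a martingale difference along each residue class of $t$ modulo $j$. By H\"older's inequality over the classes, its sum has norm at most $Cj^{1-1/q}n^{1/q}\omega_j$. The last term contributes at most $n\omega_J\le J^{1-1/q}n^{1/q}\omega_J$. For $j<m$ use $\omega_j\le\omega_0$.
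\end{proof}

\begin{prop}\label{p-red}
Let $1<q<\min(2,\alpha\beta)$. Uniformly in $v\in{\cal V}_n$,
\[
\Big\|\sum_{t=1}^n\big(1_{\{X_t>v\}}-\bF(v)-f(v)X_t\big)\Big\|_q\preceq(n\bF(v))^{1/q}+f(v)n^{1-(2\beta-1)/q}.
\]
\end{prop}
\begin{proof}
Use Lemma \ref{l-mix} with the filtration of the innovations and $m=n^\eta$. We have $\omega_0\preceq\bF(v)^{1/q}$, and for $j\ge m$, $\omega_j$ is the left side of (\ref{cond}). Since $q<\alpha\beta$, (\ref{badF}) and (\ref{badG}) give $j^{1-1/q}P_j(v)^{1/q}\preceq\bF(v)^{1/q}$. Also
\begin{equation}\label{max}
n^{1/q}\max_{1\le j\le2n}j^{1-1/q-(2\beta-1)/q}\le C\big(n^{1/q}+n^{1-(2\beta-1)/q}\big),
\end{equation}
and $f(v)\preceq\bF(v)$. This proves the bound up to a factor $n^\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let
\[
h(x)=g(\min(x,u'))=a_n^{-1}\int_u^{u'}1_{\{x>v\}}\,dG(v),\qquad\theta=a_n^{-1}\int_u^{u'}f(v)\,dG(v).
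\]
The substitution $v=Q(1-y)$ and Karamata's theorem give, for $1\le s<\alpha_0$,
\begin{equation}\label{kar}
\|g(X)\|_s\le a_n^{-1}\int_u^\infty\bF^{1/s}dG\le Cp^{1/s},\qquad
n\E(g-h)(X)\preceq n^{-1},\qquad\theta\sigma_n\sim\lambda_n .
\end{equation}
In particular $\theta\preceq p$. By (A2) we also have, for fixed $y\ge0$,
\begin{equation}\label{gpd}
P(g(X)>y)/p\to(1+y/\alpha_0)^{-\alpha_0}\qquad(e^{-y}\mbox{ if }\alpha_0=\infty).
\end{equation}
Since $n\int_{1-p}^1Q_Y=kG(u)+na_n\E g(X)$, we can write $S_n/a_n=I_1+I_2+I_3$ with
\begin{gather*}
I_1=\theta\sum_{t=1}^nX_t,\qquad I_2=\sum_{t=1}^n\big(g(X_t)-\E g(X)-\theta X_t\big),\\
I_3=a_n^{-1}\sum_{j=n-k+1}^n(Y_{j:n}-G(u))-\sum_{t=1}^ng(X_t).
\end{gather*}
Put $D_n=k^{1/\kappa}+\lambda_n$, and call a sequence {\it negligible} if it is $O_P(n^{-\delta}D_n)$ for some $\delta>0$. From now on $(1+\kappa)/2\le q<\kappa$. As $q<2$, the sequence $e_n=\theta n^{1-(2\beta-1)/q}$ is negligible.

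\subsubsection{First term}
We have $I_1=(1+o(1))\lambda_nZ_n$ by (\ref{kar}). Hence $I_1/\lambda_n\cd Z$.

\subsubsection{Second term}
Integrate Proposition \ref{p-red} against $a_n^{-1}dG$ over $[u,u']$. Minkowski's inequality and (\ref{kar}) yield
\begin{equation}\label{I2}
\E|I_2|\preceq k^{1/q}+e_n .
\end{equation}
This suffices when $\xi>\xi^*$. For the remaining range we approximate $I_2$ by a sum of i.i.d. nonnegative variables $\zeta_1,\dots,\zeta_N$. We write $\zeta$ for $\zeta_1$.

If $\alpha<\infty$, let $\ell=1$, $N=n$ and $\zeta_l=\sum_ig(c_i\epsilon_l)$.

If $\alpha=\infty$, fix $0<\eta_0<\min(1-\xi,1-\beta)$ and let $\ell=[n^{\eta_0}]$, $N=[n/\ell]$. Take independent copies $(\epsilon^{(l)}_s)_s$, $l\ge1$, of the innovation sequence. For $t$ in the $l$th block $((l-1)\ell,l\ell]$, obtain $X_t^*$ from $X_t$ by replacing $\epsilon_s$ with $\epsilon_s^{(l)}$ for all $s\le(l-1)\ell$. The blocks of $X^*$ are independent copies of $(X_1,\dots,X_\ell)$. Let $\zeta_l$ be the sum of $g(X_t^*)$ over the $l$th block.

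In both cases Lemma \ref{l-tail} and (\ref{kar}) show that
\begin{equation}\label{rare}
P(\zeta>0)+\E\zeta\le C\ell p=O(n^{-\delta})\quad\mbox{for some }\delta>0.
\end{equation}

\begin{prop}\label{p-iid}
Let $\Sigma_n=\sum_{l=1}^N(\zeta_l-\E\zeta)$. Then $I_2-\Sigma_n$ is negligible.
\end{prop}
\begin{proof}
By (\ref{kar}) and Lemma \ref{l-tail}, replacing $g$ with $h$ changes $I_2$ and $\Sigma_n$ by $o(1)$ in $L^1$. We make this replacement.

\smallskip\noindent{\it Case $\alpha<\infty$.} Let $\rho=\alpha/\alpha_0$. The derivative $G'=f/f_YQ_Y(F)$ is regularly varying with index $\rho-1$, and $a_n\sim uG'(u)/\alpha$. Since $q<\min(\alpha,\alpha_0)$, we can fix $r>\max(1,\rho)$ with $rq<\alpha$. Potter's bound gives $0\le h'(x)\le Cu^{-1}(x/u)^{r-1}$ for $x>u$, and hence $h(x)\le C(x/u)^r1_{\{x>u\}}$. For fixed $\tau\in(0,1/2)$, it follows that
\begin{equation}\label{lip}
|h(x+y)-h(x)|\le Cu^{-1}(x/u)^r\big(|y|+(y^+)^r\big),\qquad x\ge\tau u,\ y\in\mathbb R .
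\end{equation}
Put $\pi_j=p(1+j)^{1-\alpha\beta}$. If $\tau$ is small enough, then for $0\le j\le2n$
\begin{gather}
\sum_{i\ge j}\E[(\chi_i/u)^{rq};\chi_i>\tau u]\preceq\pi_j,\label{f1}\\
\E[(R_j/u)^{rq};R_j>u/2,\ M_j\le\tau u]\preceq u^{-2}\pi_j,\label{f2}\\
\E[(R_j/u)^{rq};R_j>u/2]\preceq\pi_j.\label{f3}
\end{gather}
Indeed, (\ref{f1}) follows from Lemma \ref{l-tail} and Karamata's theorem. By (\ref{FN}), $P(R_j>xu,M_j\le\tau u)\le u^{-x/\tau}$ for $x\ge1/2$. So the left side of (\ref{f2}) is $O(u^{-1/(2\tau)})$, which suffices because $u$ grows like a power of $n$. For (\ref{f3}), use (\ref{f2}) on $\{M_j\le\tau u\}$. On $\{\chi_i>\tau u\}$ use $R_j\le\chi_i+(R_j-\chi_i)^+$, independence, (\ref{mom}) and (\ref{f1}).

On $\{M_j>\tau u\}$, apply (\ref{lip}) with $x=\chi_i$ and $y=R_j-\chi_i$, where $\chi_i=M_j$, and then sum over all $i\ge j$ with $\chi_i>\tau u$. On the complement $h(M_j)=0$. By (\ref{mom}), (\ref{f1}) and (\ref{f2}),
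\[
\|h(R_j)-h(M_j)\|_q\preceq u^{-1}\pi_j^{1/q}.
\]
The variable $\Gamma=\sum_{i\ge j}h(\chi_i)-h(M_j)$ is nonnegative and satisfies
\[
\Gamma^q\le\sum_{i\ge j}h(\chi_i)\Big(\sum_{i'\ge j,\,i'\ne i}h(\chi_{i'})\Big)^{q-1}.
\]
By independence and Jensen's inequality, $\|\Gamma\|_q\le\sum_{i\ge j}\E h(\chi_i)\preceq\pi_j$. With $\delta_n=u^{-1}+p^{1-1/q}$ we conclude that
\begin{equation}\label{jump}
\Big\|h(R_j)-\sum_{i\ge j}h(\chi_i)\Big\|_q\preceq\delta_n\pi_j^{1/q},\qquad0\le j\le2n .
\end{equation}

Now let $m=n^\eta\le j\le2n$, $h_j(x)=\E h(X_0-R_j+x)$ and $\theta_j=a_n^{-1}\int_u^{u'}f_j\,dG$. Then
\begin{equation}\label{hj}
|h_j(x)-h_j(0)-\theta_jx-h(x)|\preceq\theta\psi(x)+u^{-1}(x/u)^r1_{\{x>u/2\}} .
\end{equation}
For $x\le u/2$ we have $h(x)=0$, and (\ref{hj}) is the integral of (\ref{taylor}). For $x>u/2$, (\ref{lip}) and (\ref{mom}) bound $|h_j(x)-h(x)|$; moreover $h_j(0)\le Cu^{-r}$ by (\ref{mom}), and $\theta_j\preceq\theta$ by (\ref{dens}). Integrating (\ref{slope}) also gives $|\theta_j-\theta|\preceq\theta B_j^{1/2}+\pi_j$.

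Let $V_t$ be $h(X_t)-\theta X_t-\sum_ih(c_i\epsilon_{t-i})$ minus its mean. Given $(\epsilon_s)_{s\le-j}$, the conditional expectation of $V_0$ is the centered version of $h_j(R_j)-\theta R_j-\sum_{i\ge j}h(\chi_i)$. By (\ref{f3})--(\ref{hj}),
\[
\omega_0\preceq\delta_np^{1/q},\qquad\omega_j\preceq\theta j^{-(2\beta-1)/q}+\delta_n\pi_j^{1/q}\quad(m\le j\le2n).
\]
As $\eta$ is arbitrary, Lemma \ref{l-mix} and (\ref{max}) give $\|\sum_tV_t\|_q\preceq\delta_nk^{1/q}+e_n$. Here $\delta_n=O(n^{-\delta})$ with $\delta>0$ independent of $q$. Taking $q$ close to $\kappa$ shows that $\sum_tV_t$ is negligible.

Finally, $\sum_{t=1}^nh(c_i\epsilon_{t-i})$ and $\sum_{t=1}^nh(c_i\epsilon_t)$ have the same mean and differ in at most $2\min(i,n)$ terms. Summed over $i$, their difference has $L^1$ norm at most
\[
2\sum_{j=1}^n\sum_{i\ge j}\E h(\chi_i)\preceq pn^{2-\kappa}=p^{\kappa-1}k^{2-\kappa}\le p^{\kappa-1}k^{1/\kappa}.
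\]
It is therefore negligible.

\smallskip\noindent{\it Case $\alpha=\infty$.} Apply Lemma \ref{l-mix} to
\[
V_t=h(X_t)-h(X_t^*)-\theta(X_t-X_t^*),\qquad{\cal G}_t=\sigma(\epsilon_s,\epsilon_s^{(l)}:s\le t,\ l\ge1).
\]
If $t$ is the $j$th point of its block, the series for $X_t$ and $X_t^*$ share their first $j$ terms. For $j\ge n^{\eta_0/2}$ and $v\in{\cal V}_n$, (\ref{badG}) and (\ref{dens}) give
\[
P\big(1_{\{X_t>v\}}\ne1_{\{X_t^*>v\}}\big)\le2\E|\bF_j(v-R_j)-\bF_j(v)|\preceq\bF(v)j^{1/2-\beta}.
\]
The other $t$ form a proportion $O(n^{-\eta_0/2})$, and for them the probability is at most $2\bF(v)$. By Minkowski's inequality and (\ref{kar}),
\[
\omega_0\preceq p^{1/q}\big(n^{-\eta_0(2\beta-1)/8}+p^{1-1/q}\big)\preceq p^{1/q}n^{-2\eta}
\]
for some $\eta>0$ independent of $q$. Take $m=n^\eta$. For $m\le j\le2n$, integrate (\ref{cond}) for $X_t$ and for $X_t^*$ separately. With (\ref{badG}) this gives $\omega_j\preceq\theta j^{-(2\beta-1)/q}$. Hence $\|\sum_tV_t\|_q\preceq n^{-\eta}k^{1/q}+e_n$, and $\sum_tV_t$ is negligible.

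By independence of the blocks, $\|\theta\sum_tX_t^*\|_2\le C\theta\sqrt{n\ell}$, which is negligible since $\eta_0<1-\beta$. The last, incomplete block contributes $O(\ell p)$ to $\sum_th(X_t^*)$ in $L^1$. This finishes the proof.
\end{proof}

\subsubsection{Third term}
Let $K_n(y)=\#\{t\le n:X_t>Q(1-y)\}$. Letting $q\uparrow\kappa$ in Proposition \ref{p-red}, we get $\E|K_n(y)-ny|\preceq D_n$ for $p/2\le y\le2p$. Since $\kappa>1$ and $\beta>1/2$, there is $\delta>0$ with $D_n\le kn^{-2\delta}$. With probability tending to one, therefore,
\[
K_n\big(p(1-n^{-\delta})\big)<k<K_n\big(p(1+n^{-\delta})\big).
\]
On this event (A2) gives $|Y_{n-k+1:n}-G(u)|\le Ca_nn^{-\delta}$. The two sums in $I_3$ differ in $|K_n(p)-k|$ terms, and the corresponding observations lie between $G(u)$ and $Y_{n-k+1:n}$. So $|I_3|\le Cn^{-\delta}|K_n(p)-k|$ on this event, and $I_3$ is negligible. Altogether,
\begin{equation}\label{main}
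S_n/a_n=(1+o(1))\lambda_nZ_n+\Sigma_n+\mbox{a negligible term}.
\end{equation}

\subsubsection{Conclusion}
If $\xi>\xi^*$, then $D_n\sim\lambda_n$. By (\ref{ratio}) and (\ref{I2}) with $q$ close to $\kappa$, $I_2+I_3=o_P(\lambda_n)$. This proves (i).

For (ii) we first show that
\begin{equation}\label{low}
NP(\zeta\ge g(v))\succeq n\bF(v),\qquad u\le v\le u'.
\end{equation}
For $\alpha<\infty$ this follows from Lemma \ref{l-tail}. For $\alpha=\infty$ let $m=n^\eta$ with $\eta<\eta_0$. By (\ref{badG}), for $m\le j\le\ell$,
\[
P(X_{-j}>v,X_0>v)=\E[\bF_j(v-R_j);X_{-j}>v]\le4\bF(v)^2+P_j(v)\le5\bF(v)^2 .
\]
Apply Bonferroni's inequality to about $\ell/m$ points of a block, spaced at least $m$ apart. As $\ell p\to0$, we get $P(\max_{t\le\ell}X_t>v)\ge\ell\bF(v)/(Cm)$. Since $\eta$ is arbitrary, (\ref{low}) follows.

Let ${\cal Q}(V,y)=\sup_xP(x\le V\le x+y)$. The Kolmogorov--Rogozin inequality \cite[Chapter 2]{Pe} says that ${\cal Q}(\Sigma_n,y)\le C\{N(1-{\cal Q}(\zeta,y))\}^{-1/2}$. An interval of length $y/2$ misses $\{0\}$ or $[y,\infty)$, and $P(\zeta=0)\to1$. Hence, for all $d,y>0$,
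\begin{equation}\label{KR}
{\cal Q}(\Sigma_n,d)\le C(1+d/y)\{NP(\zeta\ge y)\}^{-1/2}.
\end{equation}
Let $\xi<\xi^*$ and $d_n=n^{-\delta}k^{1/\kappa}$. By (\ref{ratio}) and (\ref{main}), we can choose $\delta\in(0,\xi)$ so small that $\lambda_n=o(d_n)$ and $S_n/a_n=\Sigma_n+o_P(d_n)$. It remains to show that ${\cal Q}(\Sigma_n,d_n)\to0$.

If $\kappa=2$, take $y=g(Q(1-p/2))\asymp1$. Then (\ref{low}) and (\ref{KR}) give ${\cal Q}(\Sigma_n,d_n)\preceq k^{-1/2}+n^{-\delta}$.

If $\kappa<2$, let $v=Q(1-n^{\delta-1})$. When $\kappa=\alpha_0$, take $y=g(v)$ and use (\ref{low}). When $\kappa=\alpha\beta<\alpha_0$, take $y=g(2u)\,\#\{i:c_iv>2u\}$, note that $\epsilon>v$ implies $\zeta\ge y$, and use (\ref{right}). In both cases $y=(kn^{-\delta})^{1/\kappa}n^{o(1)}\succeq d_n$ and $NP(\zeta\ge y)\succeq n^\delta$. Thus ${\cal Q}(\Sigma_n,d_n)\preceq n^{-\delta/2}$. \qed

\subsection{Proof of Theorem \ref{t2}}
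We shall show that $b_n\succeq k^{1/\kappa}$ and
\begin{equation}\label{expo}
N\E\Psi(z\zeta/b_n)\to\log\E e^{\ii zW_\kappa},\qquad z\in\mathbb R .
\end{equation}
These facts imply $\Sigma_n/b_n\cd W_\kappa$. Indeed, with $\mu=\E\zeta/b_n$ we have $N\mu^2\preceq\ell p$ by (\ref{rare}), so $N\mu^2\to0$, and
\[
\E e^{\ii z(\zeta-\E\zeta)/b_n}=1+(1+o(1))\E\Psi(z\zeta/b_n)+O(\mu^2).
\]

\subsubsection{The case $\nu>2$}
Here $b_n^2=N\E\zeta^2$, and $b_n^2\ge k/C$ by (\ref{gpd}). For this, use $\zeta\ge g(\sup_ic_i\epsilon_1)$ and Lemma \ref{l-tail} if $\alpha<\infty$, and $\E\zeta^2\ge\ell\E g(X)^2$ if $\alpha=\infty$.

Fix $2<s<\min(3,\nu)$. If $\alpha<\infty$, choose $s'\in(s/\beta,\alpha)$. Lemma \ref{l-tail} and (\ref{kar}) give $\|\zeta\|_s\le Cp^{1/s}\sum_i|c_i|^{s'/s}\le Cp^{1/s}$. If $\alpha=\infty$, then $\|\zeta\|_s\le C\ell p^{1/s}$. So $N\E(\zeta/b_n)^s\le C\ell^{s-1}k^{1-s/2}\to0$ when $\eta_0$ is small. Since $|\Psi(x)+x^2/2|\le C|x|^s$, (\ref{expo}) follows.

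As $\xi\le\xi^*$, we have $D_n\preceq k^{1/2}$. By (\ref{I2}) and Proposition \ref{p-iid}, $\Sigma_n=O_P(n^\delta k^{1/2})$ for every $\delta>0$. Since $\Sigma_n/b_n\cd W_2$, this forces $b_n=k^{1/2}n^{o(1)}$.

\subsubsection{The case $\nu\le2$}
Now $\kappa=\nu$. Say that a sequence of functions $\phi_n$ {\it has index} $\gamma$ if $\phi_n(ry_n)/\phi_n(y_n)\to r^\gamma$ for every $r>0$ and every sequence $y_n\to\infty$.

\begin{lem}\label{l-rv}
Let $\nu\le2$ and assume {\rm(B)} or {\rm(I)}. Then $T_n(y)=nP(\zeta^\circ>y)$ has index $-\nu$, and $T_n(y)\asymp k$ for each fixed $y\ge0$.
\end{lem}
\begin{proof}
Under (I), $T_n(y)=n\bF_Y(G(u)+a_ny)$ and $a_n\sim G(u)/\alpha_0$. The claim follows from the regular variation of $\bF_Y$ with index $-\alpha_0=-\nu$.

Assume (B). For $x>0$ let $\cN^\pm(x)=\#\{i:\pm c_ix>1\}$. Both functions vanish near $0$, $\cN^+$ is regularly varying with index $1/\beta$, and $\cN^-$ is eventually constant. With $\gamma_n(y)=uyG'(uy)/a_n$,
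\[
H_n^\pm(x):=\sum_ig(\pm c_iux)=\int_1^\infty\gamma_n(y)\cN^\pm(x/y)\frac{dy}y .
\]
Recall that $\rho=\alpha/\alpha_0$. On $y\ge1$ we have $\gamma_n(y)\to\alpha y^\rho$, $\gamma_n(y)\le C_\delta y^{\rho+\delta}$ for every $\delta>0$, and $\gamma_n(ry)/\gamma_n(y)\to r^\rho$ uniformly.

Let $x=x_n\to\infty$. If $\rho<1/\beta$, Potter's bound and dominated convergence give
\begin{equation}\label{H}
H_n^+(x)\sim\frac{\alpha}{1/\beta-\rho}\,\cN^+(x),\qquad H_n^-(x)=o(H_n^+(x)).
\end{equation}
If $\rho\ge1/\beta$, Fatou's lemma gives $H_n^+(x)/\cN^+(x)\to\infty$. For $r>1$, splitting the integral at $y=r$ yields
\[
H_n^+(rx)=O(\cN^+(x))+(r^\rho+o(1))H_n^+(x).
\]
The same argument applies to $H_n^-$ if some $c_i<0$. Thus $H_n^+$ always has index $\max(\rho,1/\beta)=\alpha/\nu$, and so does a nonzero $H_n^-$ when $\rho\ge1/\beta$.

The functions $H_n^\pm$ are continuous, nondecreasing, and zero on a fixed neighborhood of $0$. Also, $H_n^+$ converges pointwise to a finite unbounded function. Let $x_n^\pm(y)=\sup\{x:H_n^\pm(x)\le y\}$. Then $x_n^+(y)\asymp1$ for fixed $y$, $x_n^+(y_n)\to\infty$ when $y_n\to\infty$, and by monotonicity $x_n^+$ has index $\nu/\alpha$. By (B), uniformly in $y\ge0$,
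\[
T_n(y)=(w_++o(1))\,n\bF(ux_n^+(y))+(w_-+o(1))\,n\bF(ux_n^-(y)),
\]
the second term being absent if all $c_i\ge0$. The first term has both asserted properties. Since $\cN^-(x)\le\cN^+(Cx)$, we have $x_n^-\ge x_n^+/C$. So the second term is at most a constant times the first, and is of smaller order if $w_-=0$. If $\rho<1/\beta$, it is of smaller order along $y_n\to\infty$, because (\ref{H}) gives $x_n^-(y_n)/x_n^+(y_n)\to\infty$. In the remaining case it has index $-\nu$ itself.
\end{proof}

Iterating the lemma with $r=2$ and using monotonicity gives, for every $\delta>0$ and large $n$,
\begin{equation}\label{potter}
C^{-1}r^{-\nu-\delta}\le T_n(ry)/T_n(y)\le Cr^{-\nu+\delta},\qquad r,y\ge1 .
\end{equation}
For $\nu=2$ the equation defining $b_n$ is $\int_0^12yT_n(b_ny)\,dy=1$. For all $\nu\le2$, (\ref{potter}) therefore gives $b_n=k^{1/\nu+o(1)}$. Integration by parts gives
\begin{equation}\label{parts}
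n\E\Psi(z\zeta^\circ/b_n)=\int_0^\infty\ii z(e^{\ii zy}-1)T_n(b_ny)\,dy .
\end{equation}

If $\nu<2$, then $T_n(b_ny)\to y^{-\nu}$. The range $y<1/b_n$ contributes $O(k/b_n^2)=o(1)$, and on the rest (\ref{potter}) justifies dominated convergence. So (\ref{parts}) tends to $\log\E e^{\ii zW_\nu}$.

If $\nu=2$, divide the equation for $b_n$ by $T_n(b_n)$ and apply Fatou's lemma. This shows that $T_n(b_n)\to0$. By (\ref{potter}), $\int_x^\infty T_n(b_ny)\,dy\to0$ for each $x>0$. Thus the probability measures $2yT_n(b_ny)\,dy$ on $[0,1]$ concentrate at $0$, and (\ref{parts}) tends to $-z^2/2$.

Under (B) this is (\ref{expo}). Under (I), write a product as the maximum times the minimum and use the Cauchy--Schwarz inequality and (\ref{kar}) to get
\begin{equation}\label{pair}
\E\big(g(X_0)g(X_t)\big)^{s/2}\le Cp^{1+\delta_1/2},\qquad t\ge1,\quad1\le s<\alpha_0 .
\end{equation}
The identity $\Psi(x+y)-\Psi(x)-\Psi(y)=(e^{\ii x}-1)(e^{\ii y}-1)$ implies
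\[
\Big|\Psi\Big(\sum x_t\Big)-\sum\Psi(x_t)\Big|\le\sum_{t<t'}|e^{\ii x_t}-1||e^{\ii x_{t'}}-1|\le4\sum_{t<t'}|x_tx_{t'}|^{q/2}.
\]
Hence
\[
N|\E\Psi(z\zeta/b_n)-\ell\E\Psi(z\zeta^\circ/b_n)|\le C\ell p^{\delta_1/2}kb_n^{-q}.
\]
This tends to $0$ when $\eta_0$ is small and $q$ is close to $\kappa$. Since $N\ell\sim n$, (\ref{expo}) follows.

\subsubsection{Asymptotic independence}
Write $Z_n=U_0+\sum_{l=1}^NU_l$, where $U_l$, $l\ge1$, collects the terms whose innovation lies in the block $((l-1)\ell,l\ell]$. The variable $U_0$ and the pairs $(U_l,\zeta_l)$ are independent, and $\sum\E U_l^2=1$. Comparing the products of characteristic functions factor by factor, we find
\begin{align*}
&\big|\E e^{\ii yZ_n+\ii z\Sigma_n/b_n}-\E e^{\ii yZ_n}\E e^{\ii z\Sigma_n/b_n}\big|
\le\sum_{l=1}^N\big|\E\big[(e^{\ii yU_l}-\E e^{\ii yU_l})(e^{\ii z\zeta_l/b_n}-1)\big]\big|\\
&\qquad\le|y|\Big(\sum_{l=1}^N\E\big[(|U_l|+\E|U_l|)^2;\zeta_l>0\big]\Big)^{1/2}\Big(N\E|e^{\ii z\zeta/b_n}-1|^2\Big)^{1/2}.
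\end{align*}
The last factor is bounded by (\ref{expo}), since $|e^{\ii x}-1|^2=-2\,{\rm Re}\,\Psi(x)$.

The variables $U^2/\E U^2$, where $U$ ranges over nonzero linear combinations of the innovations, are uniformly integrable. To see this, split $\epsilon$ into a bounded centered part and a centered part of small variance, and use fourth moments for the first part. Since $P(\zeta>0)\to0$, the sum under the first square root tends to $0$.

Thus $(Z_n,\Sigma_n/b_n)\cd(Z,W_\kappa)$ with independent components. As $b_n=k^{1/\kappa}n^{o(1)}$, a negligible term is $o_P(\lambda_n+b_n)$. The theorem now follows from (\ref{main}) and (\ref{ratio}). \qed

\subsection{Proof of Corollary \ref{c1}}
(i) Let $\alpha_0>2$. For small $\eta_0$, (\ref{pair}) with $s=2$ gives $b_n^2\sim n\E g(X)^2$. By (\ref{gpd}) and the moment bound in (\ref{kar}), $\E g(X)^2/p\to2/\{(1-1/\alpha_0)(1-2/\alpha_0)\}$. If $\alpha_0<2$, then $a_nb_n=Q_Y(1-1/n)-Q_Y(1-p)\sim Q_Y(1-1/n)$.

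(ii) Here $\rho<1/\beta$, and the proof of Lemma \ref{l-rv} gives $w_+n\bF(ux_n^+(b_n))\sim T_n(b_n)\to1$. Hence $x_n^+(b_n)\sim w_+^{1/\alpha}Q(1-1/n)/u$. Insert this in $b_n=H_n^+(x_n^+(b_n))$ and use (\ref{H}). \qed

\end{document}
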